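\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\defn}[1]{{\boldmath\bfseries#1}}
\newcommand{\cDelta}{\widetilde{\Delta}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\lV}{\lVert}
\newcommand{\rV}{\rVert}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Yamabe problem for the Ovsienko--Redou operators]{The Sobolev inequality and the Yamabe problem for the Ovsienko--Redou operators}
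\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We determine which of the formally self-adjoint Ovsienko--Redou operators satisfy a Sobolev inequality on nonnegative functions, answering a question of Case, Lin and Yuan.
 The sharp inequality holds in orders two and four, and the normalized energy is unbounded below in every higher order.
 We then solve the positive case of the Yamabe problem for the fourth-order operator, and more generally for $Q+a\sigma_2$ with $0 \leq a \leq \frac{(n-4)^2}{3(n-1)}$, on closed manifolds of dimension $n \geq 5$.
 The upper bound on $a$ is optimal.
 As an application, we find all $a$ for which a positive Einstein metric minimizes the total $(Q+a\sigma_2)$-curvature in its conformal class.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The conformal Laplacian and the Paneitz operator each lead to a sharp Sobolev inequality on the sphere~\cite{Aubin,Lieb,Beckner} and to a variational problem on closed manifolds.
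For the former, this is the Yamabe problem~\cite{LeeParker}.
For the latter, it is the problem of finding a conformal metric of constant $Q$-curvature, whose positive case in dimension at least five was settled by Gursky and Malchiodi~\cite{GM} and by Hang and Yang~\cite{HangYang}.
Both theories rely on the linearity of the operator and on its Green's function.

The simplest nonlinear relatives of these operators are bilinear.
They were found on the sphere by Ovsienko and Redou~\cite{OR} and on general manifolds by Case, Lin and Yuan~\cite{CLYpoly,CLY}.
For each positive integer $k<n/2$, there is a distinguished \defn{Ovsienko--Redou operator} $D_{2k}$ of total order $2k$, which acts on pairs of conformal densities of weight $-\frac{n-2k}{3}$.
Case and Yan~\cite{CaseYan} and Chern and Yan~\cite{ChernYan} proved that it is formally self-adjoint.
Case, Lin and Yuan~\cite[Inequality~(1.3)]{CLY} asked whether the sharp Sobolev inequality
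\begin{equation}
 \label{eqn:sobolev}
 (-1)^k\int_{S^n} u\,D_{2k}(u \otimes u) \dvol \geq C\lV u\rV_p^3, \qquad p := \frac{3n}{n-2k},
\end{equation}
holds for nonnegative $u$, and what its extremals are.
(We insert the sign $(-1)^k$ so that positive constants have positive energy.)
They also raised the corresponding curvature prescription problem.
Case's survey~\cite{CaseSurvey} records that $D_2$ and $D_4$ have the Frank--Lieb Property~\cite{FrankLieb,CaseFL}.
This classifies smooth positive local minimizers on the sphere, but does not assert that a global minimizer exists.
The survey lists the existence theory on closed manifolds as open.

Our first theorem settles~\eqref{eqn:sobolev} in all orders and dimensions.
Throughout this article, closed manifolds are connected and Riemannian.

\begin{theorem}
 \label{thm:sobolev}
 Let $k \in \bN$ and $n>2k$.
 \begin{enumerate}
  \item If $k \leq 2$, then~\eqref{eqn:sobolev} holds for all nonnegative $u \in C^\infty(S^n)$ with
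  \begin{equation*}
   C = (-1)^kD_{2k}(1 \otimes 1)\Vol(S^n)^{2k/n} > 0 .
  \end{equation*}
  Equality holds if and only if $u(x) = c(1+\xi\cdot x)^{-(n-2k)/3}$ for some $c \geq 0$ and some $\xi \in \bR^{n+1}$ with $\lv\xi\rv<1$.
  \item If $k \geq 3$, then on every closed manifold $(M^n,g)$,
  \begin{equation*}
   \inf \left\{ (-1)^k\int_M u\,D_{2k}(u \otimes u)\dvol : 0<u \in C^\infty(M), \ \lV u\rV_p = 1 \right\} = -\infty .
  \end{equation*}
 \end{enumerate}
\end{theorem}

The case $k=1$ is the classical Sobolev inequality for $u^{3/2}$.
For nonnegative $u \in C_c^\infty(\bR^n)$, the case $k=2$ reads
\begin{equation*}
 \int_{\bR^n} u\left( (2n-5)(\Delta u)^2 + (n+2)\lv\nabla^2u\rv^2 \right) \geq \frac{n(n-4)(n-1)^3}{9}\Vol(S^n)^{\frac{4}{n}}\lV u\rV_{\frac{3n}{n-4}}^3 .
\end{equation*}

Theorem~\ref{thm:sobolev} leaves $D_4$ as the only Ovsienko--Redou operator which gives a new minimization problem on positive functions.
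To describe it, let $P$ be the Schouten tensor and $J$ its trace, and set
\begin{equation*}
 I_a := Q + a\sigma_2, \qquad Q := -\Delta J - 2\lv P\rv^2 + \frac{n}{2}J^2, \qquad \sigma_2 := \frac{1}{2}\left( J^2 - \lv P\rv^2 \right) .
\end{equation*}
Up to scaling and the addition of a multiple of the squared norm of the Weyl tensor, these are all of the conformally variational invariants of weight $-4$ which are fourth-order in the conformal factor~\cite{CLYcvi}.
The function $D_4(1 \otimes 1)$ is a positive multiple of $I_{a_\ast}$, where
\begin{equation*}
 a_\ast := \frac{(n-4)^2}{3(n-1)} .
\end{equation*}
The \defn{$I_a$-Yamabe constant} of a closed conformal manifold is
\begin{equation*}
 Y_a(M,[g]) := \inf \left\{ \int_M I_a^{\hg}\dvol_{\hg} : \hg \in [g], \ \Vol_{\hg}(M) = 1 \right\} .
\end{equation*}
No curvature condition is imposed on $\hg$.

Our second theorem solves the positive case of the Yamabe problem for $D_4$, and for every invariant between it and the $Q$-curvature.

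\begin{theorem}
 \label{thm:yamabe}
 Let $(M^n,[g])$, $n \geq 5$, be a closed conformal manifold with positive Yamabe constant and let $0 \leq a \leq a_\ast$.
 \begin{enumerate}
  \item It holds that $Y_a(M,[g]) \leq Y_a(S^n)$, with equality if and only if $(M,[g])$ is conformally equivalent to the round sphere.
  \item If $Y_a(M,[g]) \geq 0$, then it is attained by a smooth metric with positive scalar curvature and constant $I_a$-curvature.
  \item It holds that $Y_a(M,[g])>0$ if and only if $[g]$ contains a metric with $J>0$, $I_a \geq 0$, and $I_a \not\equiv 0$.
  In this case every minimizer has positive scalar curvature.
 \end{enumerate}
\end{theorem}

For $a=0$, existence in the positive case is due to Gursky--Malchiodi~\cite{GM} and Hang--Yang~\cite{HangYang}, and its relation to conformally invariant hypotheses is due to Gursky--Hang--Lin~\cite{GHL} and Li~\cite{Li}.
For $a>0$ the Euler--Lagrange equation is quadratic in the Hessian of the conformal factor, and there is no Green's function.
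Ge, Wang and Wei~\cite{GWW} proved the analogous existence theorem for $\sigma_2$, where one must minimize over metrics of positive scalar curvature.
We do not treat the case $Y_a<0$.

The condition in Theorem~\ref{thm:yamabe}(3) passes to finite covers.
Hence the conformal manifolds which satisfy it with $a=a_\ast$ form a geometric Aubin set~\cite{ACPW} for $D_4$ on positive functions, while Theorem~\ref{thm:sobolev} shows that every such set for $D_{2k}$, $k \geq 3$, is empty.
This fills in the open entry of~\cite[Table~1]{CaseSurvey} for the Ovsienko--Redou operators.

Our third theorem finds all sharp Sobolev inequalities in the family $I_a$ on positive Einstein manifolds.
It shows that $D_4$ is an endpoint of this family.
Set $a_- := -\frac{n^2-4}{n-1}$.

\begin{theorem}
 \label{thm:einstein}
 Let $(M^n,g)$, $n \geq 5$, be a closed manifold.
 \begin{enumerate}
  \item If $a \in [a_-,a_\ast]$ and $g$ is Einstein with positive scalar curvature, then
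  \begin{equation*}
   Y_a(M,[g]) = I_a^g\Vol_g(M)^{4/n} ,
  \end{equation*}
  and a unit-volume metric in $[g]$ is a minimizer if and only if it is Einstein.
  \item If $a \notin [a_-,a_\ast]$, then $Y_a(M,[g]) = -\infty$.
 \end{enumerate}
\end{theorem}

Case~\cite{CaseOV} proved the first statement for $-4 \leq a \leq 0$.
For $a>0$ it was available among metrics of positive scalar curvature, by adding the sharp inequality for $\sigma_2$~\cite{GeWang,WuSigma}.
Let $\mathring{P}$ denote the trace-free part of $P$.
The case $a=a_\ast$ states that every unit-volume $\hg \in [g]$ satisfies
\begin{equation*}
 \int_M (J^{\hg})^2\dvol_{\hg} \geq (J^g)^2\Vol_g(M)^{4/n} + \frac{n(n+2)^2}{4(n-1)^3}\int_M \lv\mathring{P}^{\hg}\rv^2\dvol_{\hg} ,
\end{equation*}
and the last coefficient cannot be increased.
The sharp inequality for the Paneitz operator is the same estimate with the smaller coefficient $\frac{4n}{n^2-4}$.

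The main geometric ingredient in Theorems~\ref{thm:yamabe} and~\ref{thm:einstein} is that one can enlarge any metric until its scalar curvature is nonnegative without increasing its total $I_a$-curvature.

\begin{theorem}
 \label{thm:envelope}
 Let $(M^n,g)$, $n \geq 5$, be a closed manifold with positive Yamabe constant.
 There is a function $w \geq 1$, belonging to $W^{2,q}$ for all $q<\infty$, such that $\hg := w^{4/(n-2)}g$ has bounded nonnegative scalar curvature and
 \begin{equation*}
  \int_M I_a^{\hg}\dvol_{\hg} \leq \int_M I_a^g\dvol_g
 \end{equation*}
 for all $a \in [-4,a_\ast]$.
 Here the divergence $\Delta J$ is omitted from the integrands.
\end{theorem}

We call $\hg$ the \defn{envelope} of $g$.
It solves an obstacle problem for the conformal Laplacian.
Berman~\cite{Berman} used envelopes in a similar spirit for inequalities of Moser--Trudinger type.
In our setting the comparison of energies comes from a Hardy-type inequality.
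To prove Theorem~\ref{thm:yamabe}, we minimize subject to two-sided bounds on a linear second-order operator applied to the conformal factor.
Theorem~\ref{thm:envelope} shows that the lower bound does not change the infimum, and a maximum principle shows that the upper bound is not attained.

The remaining sections are arranged as follows:

Section~\ref{sec:bg} recalls the definition of $D_{2k}$ and computes the total $I_a$-curvature.

Section~\ref{sec:high} proves Theorem~\ref{thm:sobolev}(2).

Section~\ref{sec:sphere} proves Theorem~\ref{thm:sobolev}(1).

Section~\ref{sec:envelope} proves Theorem~\ref{thm:envelope}.

Section~\ref{sec:yamabe} proves Theorem~\ref{thm:yamabe}.

Section~\ref{sec:einstein} proves Theorem~\ref{thm:einstein}.

\section{Background}
\label{sec:bg}

Our convention is $\Delta = \nabla^i\nabla_i$.
We omit the volume element when the metric is clear.

Let $n>2k$ and set $\alpha := \frac{n-2k}{6}$.
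Write $(\alpha)_j := \alpha(\alpha+1)\dotsm(\alpha+j-1)$.
The operator $D_{2k}$ is induced~\cite[Theorem~1.1]{CLY} by the operator
\begin{equation}
 \label{eqn:ambient}
 \sum_{r+s+t=k} c_{r,s,t}\,\cDelta^r\bigl( (\cDelta^s\widetilde{u})(\cDelta^t\widetilde{v}) \bigr), \qquad c_{r,s,t} := \frac{k!}{r!s!t!}(\alpha)_{k-r}(\alpha)_{k-s}(\alpha)_{k-t} ,
\end{equation}
on functions homogeneous of degree $-2\alpha$ on the Fefferman--Graham ambient space~\cite{FG}.
The coefficients $c_{r,s,t}$ are positive and symmetric.
On Euclidean space, $D_{2k}$ is given by~\eqref{eqn:ambient} with $\Delta$ in place of $\cDelta$.
In general $D_{2k}$ is natural and
\begin{equation}
 \label{eqn:covariance}
 D_{2k}^{e^{2\Upsilon}g}(u \otimes v) = e^{(2\alpha-n)\Upsilon}D_{2k}^g\bigl( e^{2\alpha\Upsilon}u \otimes e^{2\alpha\Upsilon}v \bigr) .
\end{equation}
In particular, if $u>0$, then $\int u\,D_{2k}(u \otimes u)$ is the integral of $D_{2k}(1 \otimes 1)$ computed in the metric $g_u := u^{1/\alpha}g$, and $\Vol_{g_u}(M) = \int u^p$.

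When $k=2$ we use the abbreviations
\begin{equation*}
 m := \frac{n-4}{3} \geq \frac{1}{3}, \qquad \beta := \frac{m+2}{2m}, \qquad \tau := 1 - \frac{a}{a_\ast} .
\end{equation*}
Thus $g_u = u^{2/m}g$, $p = \frac{n}{m} = 3 + \frac{4}{m}$, and $a_\ast = \frac{m^2}{m+1}$.

We first identify the constant terms (cf.\ \cite{CLYpoly}).

\begin{lemma}
 \label{lem:constant}
 It holds that
 \begin{equation*}
  D_2(1 \otimes 1) = -\left(\frac{n-2}{3}\right)^3J , \qquad D_4(1 \otimes 1) = \frac{m^3(m+1)(m+2)}{2}I_{a_\ast} .
 \end{equation*}
\end{lemma}

\begin{proof}
 Write the ambient metric as $2\rho\,dt^2 + 2t\,dt\,d\rho + t^2g_\rho$.
 Then~\cite{FG}
 \begin{equation*}
  \cDelta(t^wf) = t^{w-2}\left( -2\rho\partial_\rho^2 + (2w+n-2-2\rho h)\partial_\rho + \Delta_{g_\rho} + wh \right)f ,
 \end{equation*}
 where $h := \frac{1}{2}\partial_\rho\log\det g_\rho = J - \rho\lv P\rv^2 + O(\rho^2)$.
 In particular, $\cDelta t^w = wt^{w-2}h$, which gives the first formula.
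 At $t=1$ and $\rho=0$,
 \begin{align*}
  R_1 & := \cDelta(t^{-2m-2}h) = \Delta J - (2m+2)J^2 + (m+2)\lv P\rv^2 , \\
  R_2 & := \cDelta(t^{-m-2}h) = \Delta J - (m+2)J^2 - (m-2)\lv P\rv^2 .
 \end{align*}
 Inserting these into~\eqref{eqn:ambient} with $\alpha = m/2$ yields
 \begin{align*}
  \frac{8D_4(1 \otimes 1)}{m^3(m+2)} & = -(3m+2)R_1 - (m+2)R_2 + m^2J^2 \\
   & = -4(m+1)\Delta J + (8m^2+14m+8)J^2 - 2(m+2)^2\lv P\rv^2 .
 \end{align*}
 The last line equals $4(m+1)I_{a_\ast}$.
\end{proof}

Let $(M^n,g)$, $n \geq 5$, be closed.
The total $I_a$-curvature is
\begin{equation}
 \label{eqn:total}
 \int I_a = \int \left( \frac{n-4}{2}J^2 + (a+4)\sigma_2 \right) = \int \left( \frac{(n-1)(a-a_-)}{2n}J^2 - \frac{a+4}{2}\lv\mathring{P}\rv^2 \right) .
\end{equation}
Fix $q \in (n,\infty)$.
The last two expressions are continuous with respect to positive conformal factors in $W^{2,q}$.
Given a positive $u \in W^{2,q}$, we use them to define
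\begin{equation*}
 \mE_a(u) = \mE_a^g(u) := 2m(m+1)\int_M I_a^{g_u}\dvol_{g_u} .
\end{equation*}
We express $\mE_a$ in terms of the following functionals of $u$:
\begin{align*}
 A & := \int u(\Delta u)^2, & B & := \int \lv\nabla u\rv^2\Delta u, \\
 H & := \int u\lv\nabla^2u\rv^2, & G & := \int u^{-1}\lv\nabla u\rv^4, \\
 E & := \int u\lv\nabla u\rv^2, & N & := \int u^3, \\
 E_J & := \int Ju\lv\nabla u\rv^2, & E_P & := \int uP(\nabla u,\nabla u) .
\end{align*}
Integration by parts gives $\int u^2\Delta u = -2E$ and $\int \nabla^2u(\nabla u,\nabla u) = -B/2$.
In particular, $4E^2 \leq AN$.
The Bochner formula gives
\begin{equation}
 \label{eqn:bochner}
 H = A + \frac{3}{2}B - (n-2)E_P - E_J .
\end{equation}

\begin{lemma}
 \label{lem:energy}
 For all $a \in \bR$ and all positive $u \in W^{2,q}$,
 \begin{equation}
  \label{eqn:energy}
  \begin{split}
   \mE_a(u) & = (2m+1-\tau m)A + (m+2+\tau m)H + \frac{3}{4}\tau(m+1)G \\
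    & \quad + \bigl( 2\tau m(3m+1) - 4(m+2) \bigr)E_P \\
    & \quad + \bigl( 4(3m^2+4m+2) - \tau m(3m-1) \bigr)E_J + 2m(m+1)\int I_au^3 .
  \end{split}
 \end{equation}
\end{lemma}

\begin{proof}
 By density, we may assume that $u$ is smooth.
 The conformal transformation law for the Schouten tensor gives
 \begin{align}
  \notag muP^{g_u} & = muP - \nabla^2u + \frac{m+1}{mu}\,du \otimes du - \frac{\lv\nabla u\rv^2}{2mu}g , \\
  \label{eqn:J} mu^{1+2/m}J^{g_u} & = mJu - \Delta u - \beta u^{-1}\lv\nabla u\rv^2 .
 \end{align}
 Since the divergence of $P$ is $\nabla J$,
 \begin{equation*}
  \int Ju^2\Delta u = \frac{1}{3}\int u^3\Delta J - 2E_J, \qquad \int u^2\langle P,\nabla^2u\rangle = \frac{1}{3}\int u^3\Delta J - 2E_P .
 \end{equation*}
 Let $X_1$ and $X_2$ be the integrals of $m^2J^2$ and $m^2\lv P\rv^2$, computed in the metric $g_u$.
 Expanding the squares yields
 \begin{align*}
  X_1 & = A + 2\beta B + \beta^2G + (3m-2)E_J + \int \left( m^2J^2 - \frac{2m}{3}\Delta J \right)u^3 , \\
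  X_2 & = H + 2\beta B + \frac{4m^2+7m+4}{4m^2}G + (6m+2)E_P - E_J \\
   & \quad + \int \left( m^2\lv P\rv^2 - \frac{2m}{3}\Delta J \right)u^3 .
 \end{align*}
 Equation~\eqref{eqn:total} states that
 \begin{equation*}
  \mE_a(u) = 3(m+1)X_1 + \frac{(m+2)^2-\tau m^2}{m}(X_1-X_2) .
 \end{equation*}
 Eliminating $B$ by~\eqref{eqn:bochner} gives~\eqref{eqn:energy}.
\end{proof}

We use~\eqref{eqn:energy} to define $\mE_a(u)$ for nonnegative $u \in W^{2,q}$ with $G<\infty$, where the integrand of $G$ is zero on $\{u=0\}$.
This includes all nonnegative smooth functions, since they satisfy $\lv\nabla u\rv^2 \leq Cu$.
Replacing $u$ by $u+\varepsilon$ and applying dominated convergence shows that the conformal invariance $\mE_a^{e^{2\Upsilon}g}(e^{-m\Upsilon}u) = \mE_a^g(u)$ and the inequality
\begin{equation}
 \label{eqn:mu}
 \mE_a(u) \geq \mu_M\lV u\rV_p^3, \qquad \mu_M := 2m(m+1)Y_a(M,[g]) ,
\end{equation}
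remain valid for such $u$.
Likewise, Lemma~\ref{lem:constant} implies that
\begin{equation}
 \label{eqn:D4}
 \int u\,D_4(u \otimes u) = \frac{m^2(m+2)}{4}\mE_{a_\ast}(u)
\end{equation}
for all nonnegative $u \in C^\infty(M)$.

\section{Operators of order at least six}
\label{sec:high}

In this section we prove Theorem~\ref{thm:sobolev}(2).
The obstruction is already visible on functions of one variable.
Consider the symmetric trilinear form
\begin{equation*}
 T(u,v,w) := (-1)^k\sum_{r+s+t=k} c_{r,s,t}\int_{\bR} u^{(2r)}v^{(2s)}w^{(2t)}\,dx ,
\end{equation*}
which is defined for smooth functions as soon as one of them has compact support.
The next lemma parallels a result of Langer and Maz'ya~\cite{LM}, who showed that linear operators of order greater than four are not $L^p$-dissipative on nonnegative functions when $p \neq 2$.

\begin{lemma}
 \label{lem:1d}
 If $k \geq 3$, then there is a nonnegative $h \in C_c^\infty(\bR)$ with $T(h,h,h)<0$.
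\end{lemma}

\begin{proof}
 Fix a nonzero nonnegative $\zeta \in C_c^\infty(\bR)$.
 Given $\gamma \in \bR$ and $L \geq 1$, define $h_\gamma \in C_c^\infty\bigl((0,\infty)\bigr)$ by $h_\gamma(x) := x^\gamma\zeta(L^{-1}\log x)$.
 Then
 \begin{equation}
  \label{eqn:powers}
  h_\gamma^{(j)} = x^{\gamma-j}\left( \gamma(\gamma-1)\dotsm(\gamma-j+1)\zeta(L^{-1}\log x) + O(L^{-1}) \right) ,
 \end{equation}
 and the support of $h_\gamma$ has measure $O(L)$ with respect to $x^{-1}\,dx$.

 Suppose first that $k=3$.
 Take $\gamma=5/3$.
 The products in~\eqref{eqn:powers} for $j=0,2,4,6$ are $1$, $\frac{10}{9}$, $\frac{40}{81}$, and $\frac{2800}{729}$, all of which are positive.
 Since $3\gamma-6=-1$, there is a $c>0$ such that $T(h_\gamma,h_\gamma,h_\gamma) = -cL + O(1)$.
 This is negative for large $L$.

 Suppose now that $k \geq 4$.
 We perturb the function $y(x) := x^2$.
 Let $v \in C_c^\infty(\bR)$.
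 Since $2k>4$, integration by parts gives $T(y,y,v)=0$.
 If $s+t=k$, then the Fourier transform of $v$ satisfies
 \begin{equation*}
  \operatorname{Re}\left( (\xi^{2s}\hat v)^\prime\,\overline{(\xi^{2t}\hat v)^\prime} \right) = \lv(\xi^k\hat v)^\prime\rv^2 - (s-t)^2\lv\xi^{k-1}\hat v\rv^2 .
 \end{equation*}
 Plancherel's theorem then yields
 \begin{align*}
  T(y,v,v) & = \sum_{s+t=k} c_{0,s,t}\int \left( x^2\bigl(v^{(k)}\bigr)^2 - (s-t)^2\bigl(v^{(k-1)}\bigr)^2 \right) \\
   & \quad - 2\sum_{s+t=k-1} c_{1,s,t}\int \bigl(v^{(k-1)}\bigr)^2 .
 \end{align*}
 We claim that $\sum c_{0,s,t}(s-t)^2 \geq \sum c_{0,s,t} =: c_0$.
 This is clear if $k$ is odd.
 If $k=2\ell$, then $(s-t)^2 \geq 4$ unless $s=t=\ell$, and the claim follows from
 \begin{equation*}
  \frac{c_{0,\ell+1,\ell-1}}{c_{0,\ell,\ell}} = \frac{\ell(\alpha+\ell)}{(\ell+1)(\alpha+\ell-1)} \geq \frac{1}{2} .
 \end{equation*}
 Therefore
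 \begin{equation*}
  T(y,v,v) \leq c_0\left( \int x^2\bigl(v^{(k)}\bigr)^2 - \int \bigl(v^{(k-1)}\bigr)^2 \right) .
 \end{equation*}
 Take $v = h_{k-3/2}$.
 By~\eqref{eqn:powers}, the ratio of the first integral to the second tends to $1/4$ as $L \to \infty$.
 Fix $L$ such that $T(y,v,v)<0$.
 Since $v$ vanishes near the origin, we may then fix $\varepsilon>0$ such that $y+\varepsilon v \geq 0$ and
 \begin{equation*}
  \delta := 3\varepsilon^2T(y,v,v) + \varepsilon^3T(v,v,v) < 0 .
 \end{equation*}
 Let $\chi \in C_c^\infty(\bR)$ be nonnegative and equal to one near the origin.
 For large $R$, the function $h(x) := x^2\chi(x/R) + \varepsilon v(x)$ is nonnegative and
 \begin{equation*}
  T(h,h,h) = \delta + R^{7-2k}T(y\chi,y\chi,y\chi) .
 \end{equation*}
 Since $k \geq 4$, this is negative for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}(2)]
 Denote $\mE^g(u) := (-1)^k\int u\,D_{2k}^g(u \otimes u)$.
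 Let $h$ be as in Lemma~\ref{lem:1d} and let $\chi \in C_c^\infty(\bR^{n-1})$ be nonnegative with $\int\chi^3=1$.
 The Euclidean energy of $U(x_1,x^\prime) := h(x_1)\chi(x^\prime/R)$ is
 \begin{equation*}
  \mE^{dx^2}(U) = R^{n-1}\left( T(h,h,h) + O(R^{-2}) \right) .
 \end{equation*}
 Fix $R$ such that this is negative.

 Choose normal coordinates at $j$ distinct points of $M$, and let $u_\varepsilon$ be the sum of the $j$ corresponding copies of $\varepsilon^{-2\alpha}U(x/\varepsilon)$.
 In the rescaled coordinates, $\varepsilon^{-2}g$ converges smoothly on compact sets to $dx^2$.
 Naturality and~\eqref{eqn:covariance} imply that
 \begin{equation}
  \label{eqn:packing}
  \lim_{\varepsilon \to 0} \frac{\mE^g(u_\varepsilon)}{\lV u_\varepsilon\rV_p^3} = j^{2k/n}\,\frac{\mE^{dx^2}(U)}{\lV U\rV_p^3} .
 \end{equation}
 The right-hand side tends to $-\infty$ as $j \to \infty$.
 Adding a sufficiently small constant makes $u_\varepsilon$ positive.
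\end{proof}

\begin{remark}
 This failure is invisible to the second variation at the round metric.
 The formula for $D_{2k}$ on Einstein manifolds~\cite[Theorem~1.4]{CLY} shows that on $S^n$ one has $(-1)^kD_{2k}(v \otimes 1) = \pi(-\Delta)v$ for a polynomial $\pi$ of degree $k$ with positive coefficients.
 On functions of mean zero, the second variation of the quotient at $u=1$ is a positive multiple of $2\pi(-\Delta) - (p-1)\pi(0)$.
 By conformal invariance it vanishes on the first spherical harmonics, and so it is positive on all higher ones.
\end{remark}

\section{The sharp inequality on $S^n$}
\label{sec:sphere}

In this section we prove Theorem~\ref{thm:sobolev}(1).
We use the test variations of Frank and Lieb~\cite{FrankLieb}, but apply them to a minimizing sequence, so that no minimizer is needed.

Denote $\mE := \mE_{a_\ast}$.
On the round sphere, \eqref{eqn:energy} becomes
\begin{equation}
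 \label{eqn:sphere}
 \mE = (2m+1)A + (m+2)H + 6(m+1)^2(3m+2)E + 3nm(m+1)^3N .
\end{equation}
The following identity is an explicit form of the Frank--Lieb Property of $D_4$ (cf.\ \cite{CaseSurvey}).
We denote by $\Delta_\xi$ the Euclidean Laplacian in the variable $\xi \in \bR^{n+1}$.

\begin{lemma}
 \label{lem:fl}
 If $u \in C^\infty(S^n)$ is nonnegative, then
 \begin{equation*}
  \left. \Delta_\xi\mE(e^{\xi\cdot x}u) \right|_{\xi=0} = 3p\,\mE(u) - \frac{12}{m}\Pi(u) ,
 \end{equation*}
 where $\Pi := (2m+1)A + (m+2)H + 3(m+1)(3m^2+6m+4)E$.
\end{lemma}

\begin{proof}
 Given $F \in \{ N,E,A,B,H \}$, set $\mS F(u) := \Delta_\xi F(e^{\xi\cdot x}u)\rv_{\xi=0} - 9F(u)$.
 The coordinate functions satisfy $\sum (x^i)^2=1$ and $\sum dx^i \otimes dx^i = g$, and
 \begin{align*}
  \nabla(e^{\varepsilon x^i}u) & = e^{\varepsilon x^i}\left( \nabla u + \varepsilon u\nabla x^i \right) , \\
  \Delta(e^{\varepsilon x^i}u) & = e^{\varepsilon x^i}\left( \Delta u + \varepsilon\bigl( 2\langle\nabla u,\nabla x^i\rangle - nx^iu \bigr) + \varepsilon^2u\lv\nabla x^i\rv^2 \right) .
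 \end{align*}
 Write the integrand of $F(e^{\varepsilon x^i}u)$ as $e^{3\varepsilon x^i}(F_0 + \varepsilon F_1^i + \varepsilon^2F_2^i + \dotsb)$.
 Then $\mS F = \sum_i\int (6x^iF_1^i + 2F_2^i)$.
 The two sums are as follows:
 \begin{equation*}
  \begin{array}{c|c|c}
   F & \sum x^iF_1^i & \sum F_2^i \\ \hline
   E & 0 & nu^3 \\
   A & -2nu^2\Delta u & 4u\lv\nabla u\rv^2 + 2nu^2\Delta u + n^2u^3 \\
   B & -nu\lv\nabla u\rv^2 & (n+4)u\lv\nabla u\rv^2 + nu^2\Delta u
  \end{array}
 \end{equation*}
 Therefore
 \begin{equation*}
  \mS N = 0, \quad \mS E = 2nN, \quad \mS A = 8(2n+1)E + 2n^2N, \quad \mS B = -8(n-1)E .
 \end{equation*}
 Equation~\eqref{eqn:bochner} reads $H = A + \frac{3}{2}B - (n-1)E$, and so $\mS H = 4(n+5)E + 2nN$.
 Combining these with~\eqref{eqn:sphere} yields
 \begin{equation*}
  \mS\mE = 36n(m+1)E + 36n(m+1)^3N = \frac{12}{m}(\mE - \Pi) .
 \end{equation*}
 The conclusion follows because $3p = 9 + 12/m$.
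\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}(1)]
 If $k=1$, then Lemma~\ref{lem:constant} shows that the left-hand side of~\eqref{eqn:sobolev} is a positive multiple of the energy of $u^{3/2}$ for the conformal Laplacian.
 The result is then classical~\cite{Aubin,Lieb}.

 Let $k=2$.
 By~\eqref{eqn:D4}, we must compute the infimum $\mu \geq 0$ of $\mE$ over nonnegative smooth functions with $\lV u\rV_p=1$.
 Let $(u_j)$ be a minimizing sequence.
 The conformal group preserves $\mE$ and the $L^p$-norm.
 By the usual center of mass argument~\cite{FrankLieb}, we may thus assume that $\int x^iu_j^p=0$ for all $i$.
 Define
 \begin{equation*}
  F_j(\xi) := \mE(e^{\xi\cdot x}u_j) - \mu\lV e^{\xi\cdot x}u_j\rV_p^3 .
 \end{equation*}
 Then $F_j \geq 0$ and $F_j(0) \to 0$.
 Equation~\eqref{eqn:sphere} shows that $H$, $E$, and $N$ are bounded along $(u_j)$, and so $(F_j)$ is bounded in $C^3(\{\lv\xi\rv \leq 1\})$.
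 After passing to a subsequence, $F_j$ converges in $C^2$ to a function with a minimum at the origin.
 Hence $\lim\Delta_\xi F_j(0) \geq 0$.
 The center of mass condition gives $\Delta_\xi\lV e^{\xi\cdot x}u_j\rV_p^3\rv_{\xi=0} = 3p$, and so Lemma~\ref{lem:fl} yields
 \begin{equation*}
  \Delta_\xi F_j(0) = 3pF_j(0) - \frac{12}{m}\Pi(u_j) .
 \end{equation*}
 Therefore $A$, $H$, and $E$ tend to zero along $(u_j)$.

 Set $w_j := u_j^{(p+3)/4}$, so that $w_j^{2n/(n-2)} = u_j^p$.
 There is a $c = c(n) > 0$ such that
 \begin{equation*}
  \int \lv\nabla w_j\rv^2 = -c\int u_j^{(p+1)/2}\Delta u_j \leq cA(u_j)^{1/2} \to 0 .
 \end{equation*}
 The Poincar\'e--Sobolev inequality implies that $w_j$ converges to a constant in $L^{2n/(n-2)}$.
 Thus $N(u_j) \to \Vol(S^n)^{4/n}$, and~\eqref{eqn:sphere} shows that $\mu$ is attained by a constant.

 Finally, apply this argument to a constant sequence.
 It shows that every extremal with center of mass at the origin has $E=0$, and hence is constant.
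 The images of the constants under the conformal group are the stated functions.
\end{proof}

Since $a_- < -4$, Equation~\eqref{eqn:total} shows that the total $I_{a_-}$-curvature is a positive multiple of $\int\lv\mathring{P}\rv^2$.
The round metric therefore minimizes for both $a=a_-$ and $a=a_\ast$.
Let $Y(M,[g])$ denote the Yamabe constant, normalized as the infimum of $\int J$ over unit-volume metrics.
As $I_a$ is affine in $a$, we conclude that
\begin{equation}
 \label{eqn:Ya-sphere}
 Y_a(S^n) = \frac{(n-1)(a-a_-)}{2n}Y(S^n)^2 \qquad\text{for all $a \in [a_-,a_\ast]$} .
\end{equation}

\section{Envelopes with nonnegative scalar curvature}
\label{sec:envelope}

In this section we prove Theorem~\ref{thm:envelope}.
We first establish the Hardy-type inequality mentioned in the introduction.

\begin{lemma}
 \label{lem:hardy}
 Let $M$ be a closed manifold with a $C^1$ metric and let $u \in W^{2,q}$ satisfy $0<u \leq 1$.
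 Then
 \begin{equation*}
  \int_{\{u<1\}} \frac{u^2\lv\nabla u\rv^4}{1-u^3} \leq \frac{1}{36}\int_M u\left( \lv\Delta u\rv + 2\lv\nabla^2u\rv \right)^2 .
 \end{equation*}
\end{lemma}

\begin{proof}
 Let $c>1$.
 Set $\psi(u) := u^3/(c-u^3)$ and $Z := \lv\Delta u\rv + 2\lv\nabla^2u\rv$.
 The divergence theorem applied to $\psi(u)\lv\nabla u\rv^2\nabla u$ yields
 \begin{equation*}
  \int \psi^\prime\lv\nabla u\rv^4 \leq \int \psi\lv\nabla u\rv^2Z \leq \int \left( \frac{3\psi^2}{u}\lv\nabla u\rv^4 + \frac{uZ^2}{12} \right) .
 \end{equation*}
 Observe that $\psi^\prime - 3\psi^2/u = 3u^2/(c-u^3)$.
 Now let $c \to 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
 The conformal Laplacian $L := -\Delta + \frac{n-2}{2}J$ is positive definite.
 We solve the obstacle problem for $L$ with obstacle $1$ by the standard penalization~\cite[Chapter~IV]{KS}.
 Set $\vartheta(t) := \min\{ 1, (1-t)_+ \}$.
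 Minimizing a convex functional produces a solution of
 \begin{equation*}
  Lw_\varepsilon = (L1)_+\,\vartheta\bigl( \varepsilon^{-1}(w_\varepsilon-1) \bigr) .
 \end{equation*}
 Since $L(w_\varepsilon-1) \geq 0$ on $\{ w_\varepsilon<1 \}$, testing against $(1-w_\varepsilon)_+$ gives $w_\varepsilon \geq 1$.
 The right-hand sides are uniformly bounded, so a subsequence converges in $C^1$ as $\varepsilon \to 0$.
 The limit $w \geq 1$ lies in $W^{2,q}$ for all $q<\infty$ and satisfies
 \begin{equation*}
  0 \leq Lw \leq (L1)_+ \quad\text{on $M$}, \qquad Lw=0 \quad\text{on $\Omega := \{ w>1 \}$} .
 \end{equation*}
 Thus the scalar curvature of $\hg = w^{4/(n-2)}g$ is bounded, is nonnegative, and vanishes on $\Omega$.
 Moreover, $\nabla w$ and $\nabla^2w$ vanish almost everywhere on $M \setminus \Omega$.

 Since $I_a$ is affine in $a$, it suffices to consider $a=-4$ and $a=a_\ast$.
 The first case follows from~\eqref{eqn:total} and the identity
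 \begin{equation*}
  \int_M (J^{\hg})^2\dvol_{\hg} = \int_{M \setminus \Omega} (J^g)^2\dvol_g .
 \end{equation*}

 For the second case we take $\hg$ as the background metric.
 Write $g = u^{2/m}\hg$, so that $0<u \leq 1$ and $\Omega = \{ u<1 \}$.
 Approximating $w$ in $W^{2,q}$ by smooth functions shows that~\eqref{eqn:energy} holds for $\hg$, provided $\int u^3\Delta J$ is read as $\int J\Delta(u^3)$.
 At almost every point, either $J=0$, or else $u=1$ and $\nabla u$ and $\nabla^2u$ vanish.
 Hence all terms involving $J$ drop out of the difference
 \begin{equation*}
  \mE_{a_\ast}^{\hg}(u) - \mE_{a_\ast}^{\hg}(1) = \Theta + \int_\Omega \left( m(m+2)^2(1-u^3)\lv P\rv^2 - 4(m+2)uP(\nabla u,\nabla u) \right) ,
 \end{equation*}
 where $\Theta := (2m+1)A + (m+2)H$.
 Completing the square in $P$, and then applying Lemma~\ref{lem:hardy} and the Cauchy--Schwarz inequality, yields
 \begin{align*}
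  \mE_{a_\ast}^{\hg}(u) - \mE_{a_\ast}^{\hg}(1) & \geq \Theta - \frac{4}{m}\int_\Omega \frac{u^2\lv\nabla u\rv^4}{1-u^3} \\
   & \geq \left( 1 - \frac{1}{9m}\left( \frac{1}{2m+1} + \frac{4}{m+2} \right) \right)\Theta .
 \end{align*}
 The last coefficient is increasing in $m$ and equals $8/35$ when $m=1/3$.
\end{proof}

\section{The Yamabe problem}
\label{sec:yamabe}

In this section we prove Theorem~\ref{thm:yamabe}.
Throughout, $(M^n,g)$, $n \geq 5$, is a closed manifold with $J>0$, and $0 \leq a \leq a_\ast$.
Equivalently, $0 \leq \tau \leq 1$.

We begin by showing that the energy of an envelope is nonnegative under a pointwise assumption on $g$.
The use of $\lv\nabla u^{3/2}\rv^2/J$ as a test function is adapted from Gursky and Malchiodi~\cite{GM}.

\begin{lemma}
 \label{lem:positive}
 Suppose that $I_a^g \geq 0$.
 If $u \in W^{2,q}$ is positive and $J^{g_u} \geq 0$, then
 \begin{equation*}
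  \mE_a(u) \geq 2m(m+1)\int I_au^3 .
 \end{equation*}
\end{lemma}

\begin{proof}
 Set $w := u^{1/2}\lv\nabla u\rv$ and
 \begin{equation*}
  V := \int \lv\nabla(u^{1/2}\nabla u)\rv^2 = H - \frac{B}{2} + \frac{G}{4} .
 \end{equation*}
 Integration by parts gives $-\int J^{-1}w^2\Delta J \leq \int\lv\nabla w\rv^2 \leq V$.
 Multiplying $I_a \geq 0$ by $J^{-1}w^2$ thus yields
 \begin{equation*}
  \int \frac{\lv P\rv^2w^2}{J} \leq \frac{2V + (n+a)E_J}{4+a} \leq \frac{V}{2} + \frac{n}{4}E_J .
 \end{equation*}
 Hence, for all $\eta>0$,
 \begin{equation}
  \label{eqn:EP}
  E_P \leq \eta V + \left( \frac{n\eta}{2} + \frac{1}{8\eta} \right)E_J .
 \end{equation}
 Let $\Phi(\tau)$ be the right-hand side of~\eqref{eqn:energy} without its last term.
 Since $\Phi$ is affine, it suffices to deduce from~\eqref{eqn:EP} that $\Phi(0) \geq 0$ and $\Phi(1) \geq 0$.

 Consider $\Phi(0)$.
 Multiplying~\eqref{eqn:J} by $\lv\nabla u\rv^2$ gives $\beta G \leq mE_J - B$.
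 Since $2\lv B\rv \leq \beta^{-1}A + \beta G$, it follows that
 \begin{equation*}
  \beta G \leq \beta^{-1}A + 2mE_J, \qquad \lv B\rv \leq \beta^{-1}A + mE_J .
 \end{equation*}
 As $\beta>1/2$, we obtain $V \leq H + \beta^{-1}A + \frac{3m}{2}E_J$.
 Take $\eta = \frac{m+1}{4(m+2)}$ in~\eqref{eqn:EP}.
 The bounds $\frac{m+1}{\beta} \leq 2m$ and $\frac{(m+2)^2}{m+1} \leq m+4$ then give
 \begin{equation*}
  4(m+2)E_P \leq 2mA + (m+1)H + (3m^2+7m+10)E_J .
 \end{equation*}
 Therefore $\Phi(0) \geq A + H + (9m^2+9m-2)E_J \geq 0$.

 Consider $\Phi(1)$.
 Set $W := A + B + G/4 = \frac{4}{9}\int(\Delta u^{3/2})^2$.
 Equation~\eqref{eqn:bochner} implies that
 \begin{equation*}
  \Phi(1) = 3(m+1)\bigl( W - 4E_P + (n-2)E_J \bigr), \qquad W = V + (n-2)E_P + E_J .
 \end{equation*}
 If $n \geq 6$, then $W \geq \frac{4}{n-2}W \geq 4E_P$.
 If $n=5$, then $\Phi(1) = 4(V - E_P + 4E_J)$, which is nonnegative by~\eqref{eqn:EP} with $\eta=1$.
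\end{proof}

Next we show, in the manner of Lions~\cite{Lions}, that minimizing sequences do not concentrate.
Recall the constant $\mu_M$ from~\eqref{eqn:mu}.

\begin{lemma}
 \label{lem:atoms}
 Suppose that $0 \leq \mu_M < \mu_{S^n}$.
 Let $u_j \in W^{2,q}$ be positive functions such that $\lV u_j\rV_p \to 1$ and $\mE_a(u_j) \to \mu_M$.
 Then no weak limit $\nu$ of a subsequence of $u_j^p\dvol$ has an atom.
\end{lemma}

\begin{proof}
 Denote $e(u) := u\lv\nabla^2u\rv^2 + \tau u^{-1}\lv\nabla u\rv^4$.
 Equation~\eqref{eqn:energy} and the inequality $4E^2 \leq AN$ imply that $\int e(u_j)$ is bounded.
 We may thus assume that $(e(u_j) + u_j^p)\dvol$ converges weakly to a finite measure $\omega$.
 Suppose that $\sigma := \nu(\{x\})>0$, and let $B_r$ be the ball of small radius $r$ about $x$.
 Constants in this proof are independent of $j$ and $r$.

 Let $v \in W^{2,q}$ be nonnegative, supported in $B_{3r}$, and such that $G(v)<\infty$.
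 Use normal coordinates to regard $v$ as a function on $\bR^n$.
 Applying~\eqref{eqn:mu} to a metric in the round conformal class which is Euclidean on a large ball shows that $\mE_a^{dx^2}(v) \geq \mu_{S^n}\lV v\rV_{L^p(\bR^n)}^3$.
 By~\eqref{eqn:energy}, $\mE_a^{dx^2}(v)$ is comparable to the Euclidean integral of $e(v)$.
 Since $g = dx^2 + O(r^2)$ and the Christoffel symbols are $O(r)$,
 \begin{equation*}
  \mE_a^g(v) \geq (1-Cr)\mE_a^{dx^2}(v) - C(E+N) ,
 \end{equation*}
 where we compute $E$ and $N$ in the Euclidean metric.
 Now $E \leq rA + r^{-1}N$, and H\"older's inequality gives $N \leq Cr^4\lV v\rV_p^3$.
 Therefore
 \begin{equation}
  \label{eqn:local}
  \mE_a^g(v) \geq (\mu_{S^n} - Cr)\lV v\rV_p^3 .
 \end{equation}

 Let $\chi_1 \colon M \to [0,1]$ be a rescaling of a fixed cutoff function, equal to one on $B_{2r}$ and supported in $B_{3r}$.
 Set $\chi_2 := 1-\chi_1$.
 Then $\lv\nabla^2\chi_i\rv \leq Cr^{-2}$ and $\lv\nabla\chi_i\rv^2 \leq Cr^{-2}\chi_i$.
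 The integrands~\eqref{eqn:energy} in
 \begin{equation*}
  \delta_j := \mE_a(u_j) - \mE_a(\chi_1u_j) - \mE_a(\chi_2u_j)
 \end{equation*}
 cancel outside $B_{3r} \setminus B_{2r}$.
 Hence, with $\Omega_r := \overline{B_{4r}} \setminus B_r$,
 \begin{equation*}
  \lv\delta_j\rv \leq C\int_{B_{3r} \setminus B_{2r}} \left( e(u_j) + r^{-2}u_j\lv\nabla u_j\rv^2 + r^{-4}u_j^3 \right) \leq C\int_{\Omega_r} \left( e(u_j) + r^{-4}u_j^3 \right) .
 \end{equation*}
 The second inequality follows by integrating $6u\lv\nabla u\rv^2 = \Delta(u^3) - 3u^2\Delta u$ against a cutoff function supported in $\Omega_r$.
 H\"older's inequality now yields
 \begin{equation*}
  \limsup_{j \to \infty}\,\lv\delta_j\rv \leq C\left( \omega(\Omega_r) + \omega(\Omega_r)^{3/p} \right) ,
 \end{equation*}
 which tends to zero with $r$.
 Apply~\eqref{eqn:local} to $\chi_1u_j$ and~\eqref{eqn:mu} to $\chi_2u_j$.
 Letting $j \to \infty$ and then $r \to 0$ gives
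 \begin{equation*}
  \mu_M \geq \mu_{S^n}\sigma^{3/p} + \mu_M(1-\sigma)^{3/p} \geq \mu_{S^n}\sigma + \mu_M(1-\sigma) > \mu_M ,
 \end{equation*}
 a contradiction.
\end{proof}

We now construct a minimizer.

\begin{proposition}
 \label{prop:existence}
 If $0 \leq \mu_M < \mu_{S^n}$, then $Y_a(M,[g])$ is attained by a smooth metric with nonnegative scalar curvature.
\end{proposition}

\begin{proof}
 The operator $\mL := -\Delta + mJ$ is invertible and has a positive Green's function.
 Given $K \in \bN$, set
 \begin{equation*}
  \mU_K := \left\{ u \in W^{2,q} \setminus \{0\} : 0 \leq \mL u \leq K \right\} .
 \end{equation*}
 Elements of $\mU_K$ are positive and belong to $W^{2,s}$ for all $s<\infty$.
 For positive $u \in W^{2,q}$, define
 \begin{equation*}
  \mF(u) := \frac{\mE_a(u)}{\lV u\rV_p^3} + \left( \lV u\rV_p - 1 \right)^2 \geq \mu_M .
 \end{equation*}

 \emph{Step 1: Constrained minimizers.}
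 Let $u$ be smooth and positive, and let $g_{\hu}$ be the envelope of $g_u$.
 Then $\hu \geq u$ and $\mE_a(\hu) \leq \mE_a(u)$.
 Since $\mE_a(u) \geq 0$,
 \begin{equation}
  \label{eqn:improve}
  \mF\bigl( \hu/\lV\hu\rV_p \bigr) \leq \mF(u) .
 \end{equation}
 Equation~\eqref{eqn:J} shows that $\mL\hu$ is bounded and nonnegative.
 Therefore $\inf_{\mU_K}\mF$ decreases to $\mu_M$ as $K \to \infty$.

 Consider only $K$ for which this infimum is less than $\mu_M + 1/4$.
 A minimizing sequence in $\mU_K$ is bounded in $W^{2,q}$ and eventually satisfies $\lV u\rV_p \geq 1/2$.
 A subsequence thus converges to an element of $\mU_K$, weakly in $W^{2,q}$ and strongly in $C^1$.
 Along this subsequence $A$ and $H$ are lower semicontinuous, and the other terms of~\eqref{eqn:energy} converge.
 Hence $\mF$ has a minimizer $u_K \in \mU_K$.
 Note that $\lV u_K\rV_p \to 1$ and $\mE_a(u_K) \to \mu_M$ as $K \to \infty$.

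 \emph{Step 2: The variational inequality.}
 By~\eqref{eqn:bochner} and~\eqref{eqn:energy}, the energy $\mE_a$ equals
 \begin{equation*}
  3(m+1)A + \frac{3}{2}(m+2+\tau m)B + \frac{3}{4}\tau(m+1)G
 \end{equation*}
 plus a linear combination of $E_P$, $E_J$, and $\int I_au^3$.
 Denote $f := \mL u$ and $z := u^{-1}\lv\nabla u\rv^2$.
 The $L^2$-gradients of $A$, $B$, and $G$ are, respectively,
 \begin{gather*}
  2\Delta(u\Delta u) + (\Delta u)^2, \qquad 2\lv\nabla^2u\rv^2 - 2(\Delta u)^2 + 2\operatorname{Ric}(\nabla u,\nabla u) , \\
  3z^2 - 4z\Delta u - 8u^{-1}\nabla^2u(\nabla u,\nabla u) .
 \end{gather*}
 Substituting $\Delta u = mJu - f$ yields
 \begin{equation}
  \label{eqn:variation}
  \frac{\lV u\rV_p^3}{3}\,d\mF_u(v) = \int \Bigl( 2(m+1)uf\mL v + \bigl( \mN + \mR - \lambda u^{p-1} \bigr)v \Bigr) ,
 \end{equation}
 where
 \begin{align*}
  \mN & := -(1+\tau m)f^2 + (m+2+\tau m)\lv\nabla^2u\rv^2 \\
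   & \qquad + \tau(m+1)\left( zf - 2u^{-1}\nabla^2u(\nabla u,\nabla u) + \frac{3}{4}z^2 \right) , \\
  \lambda & := \mE_a(u)\lV u\rV_p^{-p} - \frac{2}{3}\left( \lV u\rV_p - 1 \right)\lV u\rV_p^{4-p} ,
 \end{align*}
 and $\mR$ is a polynomial in $u$, $\nabla u$, and $\nabla^2u$ with fixed smooth coefficients such that
 \begin{equation}
  \label{eqn:remainder}
  \lv\mR\rv \leq C\left( u\lv\nabla^2u\rv + \lv\nabla u\rv^2 + u^2 \right) .
 \end{equation}
 By density, \eqref{eqn:variation} holds for all $u,v \in W^{2,q}$ with $u>0$.

 Take $u=u_K$, and define $\varphi$ by
 \begin{equation}
  \label{eqn:phi}
  2(m+1)\mL(u\varphi) = \lambda u^{p-1} - \mN - \mR .
 \end{equation}
 The right-hand side of~\eqref{eqn:variation} becomes $2(m+1)\int u(f-\varphi)\mL v$.
 Minimality gives $\int u(f-\varphi)(f^\prime-f) \geq 0$ for all measurable $f^\prime \colon M \to [0,K]$.
 Therefore
 \begin{equation}
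  \label{eqn:clamp}
  f = \min\{ K, \varphi_+ \} .
 \end{equation}
 The right-hand side of~\eqref{eqn:phi} lies in $L^s$ for all $s<\infty$, so $\varphi \in C^1$.
 Then $f$ is Lipschitz by~\eqref{eqn:clamp}, and so $u \in C^{2,\gamma}$ for $\gamma \in (0,1)$.
 Returning to~\eqref{eqn:phi} gives $\varphi \in C^2$.

 \emph{Step 3: Estimates independent of $K$.}
 Let $x_0$ be a maximum point of $\varphi$.
 Equation~\eqref{eqn:clamp} implies that $\varphi(x_0) \geq f(x_0) = \lV f\rV_\infty > 0$.
 Thus, at $x_0$,
 \begin{equation*}
  \mL(u\varphi) = f\varphi - u\Delta\varphi \geq f^2 .
 \end{equation*}
 Since $zf \geq 0$ and $\frac{3}{4}z^2 - 2z\lv\nabla^2u\rv \geq -\frac{4}{3}\lv\nabla^2u\rv^2$, the condition $0 \leq \tau \leq 1$ gives
 \begin{equation*}
  \mN \geq -(m+1)f^2 + \frac{2(m+1)}{3}\lv\nabla^2u\rv^2 .
 \end{equation*}
 Inserting both inequalities into~\eqref{eqn:phi} yields
 \begin{equation*}
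  (m+1)\left( f^2 + \frac{2}{3}\lv\nabla^2u\rv^2 \right) \leq \lambda u^{p-1} + \lv\mR\rv
 \end{equation*}
 at $x_0$.
 Set $U := \lV u\rV_\infty$.
 By Step~1, $\lambda$ is bounded and $U$ is bounded away from zero, uniformly in $K$.
 Absorbing the Hessian term of~\eqref{eqn:remainder} gives
 \begin{equation*}
  \lV f\rV_\infty^2 \leq C\left( U^{p-1} + \lV\nabla u\rV_\infty^2 \right) .
 \end{equation*}
 The interior gradient estimate for Poisson's equation gives $\lV\nabla u\rV_\infty^2 \leq CU(\lV f\rV_\infty + U)$.
 Since $p = 3 + 4/m$, we conclude that
 \begin{equation}
  \label{eqn:apriori}
  \lV f\rV_\infty \leq CU^{1+2/m}, \qquad \lV\nabla u\rV_\infty \leq CU^{1+1/m} ,
 \end{equation}
 with $C$ independent of $K$.

 The second estimate shows that $u \geq U/2$ on a ball of radius $cU^{-1/m}$.
 As $p=n/m$, the integral of $u^p$ over this ball has a positive lower bound independent of $K$.
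 If $U$ were unbounded as $K \to \infty$, then some weak limit of $u_K^p\dvol$ would have an atom, contradicting Lemma~\ref{lem:atoms}.
 Hence $U$ is bounded.
 The first estimate of~\eqref{eqn:apriori} now shows that all $u_K$ lie in a single set $\mU_{K_0}$.
 Therefore $\mF(u_{K_0}) = \mu_M$.

 \emph{Step 4: Regularity.}
 Let $u$ be any positive function which lies in $W^{2,s}$ for all $s<\infty$ and satisfies $\mF(u) = \mu_M$.
 Then $u$ minimizes $\mF$ among all positive functions in $W^{2,q}$, so $d\mF_u=0$.
 That is, \eqref{eqn:phi} holds with $\varphi=f$.
 As in Step~2, $u \in C^{2,\gamma}$.
 If $u \in C^{j,\gamma}$ for some $j \geq 2$, then~\eqref{eqn:phi} gives $f \in C^{j,\gamma}$, and hence $u \in C^{j+2,\gamma}$.
 Thus $u$ is smooth.

 In particular, $u_{K_0}$ is smooth.
 By~\eqref{eqn:improve}, its normalized envelope also minimizes $\mF$, and so is smooth as well.
 This is the required metric.
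\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yamabe}]
 Suppose that $(M,[g])$ is not conformally equivalent to the round sphere.
 By the solution of the Yamabe problem~\cite{Aubin,Schoen,LeeParker}, there is a unit-volume metric in $[g]$ with $J = Y(M,[g]) \in (0,Y(S^n))$.
 Evaluating~\eqref{eqn:total} at this metric and using~\eqref{eqn:Ya-sphere} yields
 \begin{equation*}
  Y_a(M,[g]) \leq \frac{(n-1)(a-a_-)}{2n}Y(M,[g])^2 < Y_a(S^n) .
 \end{equation*}
 This proves~(1).

 On the round sphere, (2) follows from~\eqref{eqn:Ya-sphere}.
 Otherwise, (1) and Proposition~\ref{prop:existence} give a smooth minimizer with $J \geq 0$.
 Since $I_a$ is the conformal gradient of $\frac{1}{n-4}\int I_a$ (see~\cite{CLYcvi}), this metric satisfies
 \begin{equation}
  \label{eqn:euler}
  -\Delta J + \frac{n+a}{2}J^2 = Y_a(M,[g]) + \frac{a+4}{2}\lv P\rv^2 \geq 0 .
 \end{equation}
 The Yamabe constant is positive, so $J \not\equiv 0$.
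 The strong maximum principle gives $J>0$.
 This proves~(2).

 If $Y_a(M,[g])>0$, then~(2) gives a metric with $J>0$ and $I_a>0$.
 Conversely, suppose that $J^g>0$, $I_a^g \geq 0$, and $I_a^g \not\equiv 0$.
 Theorem~\ref{thm:envelope} and Lemma~\ref{lem:positive} show that every metric in $[g]$ has positive total $I_a$-curvature.
 By~(2), the infimum is attained, and hence is positive.
 Finally, if $Y_a(M,[g])>0$, then every minimizer equals its envelope, since otherwise the envelope would have larger volume and no larger total $I_a$-curvature.
 Thus every minimizer has $J \geq 0$, and~\eqref{eqn:euler} gives $J>0$.
\end{proof}

\section{Sharp inequalities on Einstein manifolds}
\label{sec:einstein}

We finish with the proof of Theorem~\ref{thm:einstein}.
It uses Case's Obata-type theorem~\cite[Theorem~1.1]{CaseOV}:
A closed conformally Einstein manifold with positive scalar curvature and constant $I_a$-curvature is Einstein, provided
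\begin{equation}
 \label{eqn:case-range}
 \left\lvert 2(n-1)a - (n^2-7n+8) \right\rvert \leq \sqrt{n^4+2n^3-3n^2} .
\end{equation}
Wu~\cite{Wu} has since extended this to all $a \geq -4$.
When $a=a_\ast$, the left-hand side of~\eqref{eqn:case-range} is $\lv n^2-5n-8\rv/3 < n^2$, so Case's theorem suffices.

\begin{proof}[Proof of Theorem~\ref{thm:einstein}]
 Let $g$ be Einstein with $J>0$.
 Then $I_{a_\ast}^g>0$.
 Theorem~\ref{thm:yamabe} shows that $Y_{a_\ast}(M,[g])$ is attained, and that every minimizer has $J>0$ and constant $I_{a_\ast}$-curvature.
 Hence every minimizer is Einstein.
 By Obata's theorem~\cite{Obata}, every Einstein metric in $[g]$ is isometric to a constant multiple of $g$.
 This proves~(1) for $a=a_\ast$.
 The case $a=a_-$ is immediate from~\eqref{eqn:total}.
 The remaining cases follow by taking convex combinations.

 Now let $g$ be arbitrary.
 Suppose first that $a>a_\ast$, so that the coefficient of $G$ in~\eqref{eqn:energy} is negative.
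 Let $y \in C^\infty(M)$ change sign and have zero as a regular value.
 Set $u := (\varepsilon^2+y^2)^{1/2}$.
 Then $\lv\nabla u\rv \leq C$ and $u\lv\nabla^2u\rv^2 \leq C(1+\varepsilon^4u^{-5})$.
 Using $y$ as a coordinate near $\{ y=0 \}$, we see that every term of~\eqref{eqn:energy} stays bounded as $\varepsilon \to 0$, except for
 \begin{equation*}
  G = \int \frac{y^4\lv\nabla y\rv^4}{(\varepsilon^2+y^2)^{5/2}} \to \infty .
 \end{equation*}
 Since $\lV u\rV_p \to \lV y\rV_p$, we conclude that $Y_a(M,[g]) = -\infty$.

 Suppose finally that $a<a_-$.
 Then $\mE_a(1)<0$ on the round sphere.
 Cutting off the function $1$ in a ball of radius $r$ changes its energy by $O(r^{n-4})$.
 Stereographic projection therefore produces a nonnegative $U \in C_c^\infty(\bR^n)$ with $\mE_a^{dx^2}(U)<0$.
 The limit~\eqref{eqn:packing} also holds for $\mE_a$, by~\eqref{eqn:energy}, and so $Y_a(M,[g]) = -\infty$.
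\end{proof}

\end{document}
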